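\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}

\begin{document}

\title[A short proof of recurrence for intersective polynomials]
{A Short Proof of Multiple Recurrence for Pairwise Independent Jointly Intersective Polynomials}
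\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Sclosa recently proved the Joint Intersectivity Conjecture of Bergelson, Leibman, and Lesigne for pairwise independent polynomials. We give a much shorter proof. We keep their plan of lifting recurrence through a tower of factors, but arrange that only the Host--Kra extensions $\CZ_k\to\CZ_{k-1}$ have to be understood, so that no theory of compact extensions is needed. The required positivity for integrals of nilsequences comes from averaging over compact groups, and characteristic factors are used once, without weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The polynomial Szemer\'edi theorem of Bergelson and Leibman~\cite{BL}, which extends the multidimensional theorem of Furstenberg and Katznelson~\cite{FuKa}, gives multiple recurrence for commuting transformations along polynomials that vanish at zero. For other polynomials, rotations on finite groups impose a condition. Integer-valued polynomials $p_1,\ldots,p_\ell$ are \emph{jointly intersective} if they have a common root modulo every positive integer. Bergelson, Leibman, and Lesigne~\cite{BLL} showed that this condition suffices for powers of one transformation. Their \emph{Joint Intersectivity Conjecture} predicts that it suffices for all commuting transformations.

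Frantzikinakis and Kuca settled the case of linearly independent polynomials~\cite{FK} and the case $\ell=2$; see \cite[Problem~38]{Ku}. Call non-constant polynomials $p_1,\ldots,p_\ell$ \emph{pairwise independent} if no non-trivial linear combination of two of them is constant. Such a family can satisfy many linear relations, as $p,\ np,\ (n+1)p$ illustrates. The purpose of this article is to give a short proof of the following theorem of Frantzikinakis and Sclosa \cite[Theorem~A]{FS}.

\begin{maintheorem}\label{thm:main}
Suppose that the integer-valued polynomials $p_1,\ldots,p_\ell$ are pairwise independent and jointly intersective. If $T_1,\ldots,T_\ell$ are commuting invertible measure-preserving transformations of a standard probability space $(X,\CX,\mu)$ and $\mu(A)>0$, then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N
\mu\big(A\cap T_1^{-p_1(n)}A\cap\cdots\cap T_\ell^{-p_\ell(n)}A\big)>0.
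\]
\end{maintheorem}

These averages converge to the same limit along every F\o lner sequence~\cite{ZK}, so the version with uniform averages follows. The correspondence principle~\cite{FuKa} gives the combinatorial form.

\begin{corollary*}
For $p_1,\ldots,p_\ell$ as above and $v_1,\ldots,v_\ell\in\Z^d$, every subset of $\Z^d$ of positive upper density contains a configuration $m,\ m+p_1(n)v_1,\ \ldots,\ m+p_\ell(n)v_\ell$ with $n\in\N$.
\end{corollary*}

We owe the general strategy to~\cite{FS}, but we use none of its results. The substantial inputs are the characteristic factor theorem of~\cite{FK}, the Host--Kra theory, and a recurrence property of single polynomial orbits on nilmanifolds from~\cite{BLL}. All three are also inputs to~\cite{FS}. The two proofs are compared in Section~\ref{ss:compare}.

\subsection*{Notation}
We write $[N]=\{1,\ldots,N\}$, $\E_{n\in[N]}=\frac1N\sum_{n=1}^N$, and $Tf=f\circ T$. Functions are real valued. A \emph{system} is a standard probability space with one or several commuting invertible measure-preserving transformations. A \emph{factor} is a sub-$\sigma$-algebra, taken modulo null sets, that is invariant under the group they generate. A bounded sequence $e$ is \emph{null} if $\E_{n\in[N]}|e(n)|\to0$. The jointly intersective polynomials $p_1,\ldots,p_\ell$ are fixed throughout. Their pairwise independence is used only in Section~\ref{ss:reduction}.

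\section{Overview of the proof}

\subsection{A first reduction}\label{ss:reduction}
Let $\CZ_s(T)$ be the Host--Kra factor of order $s$ of a transformation $T$, recalled in Section~\ref{ss:HK}.

\begin{theorem}[{\cite[Theorem~2.8]{FK}}]\label{thm:FK}
If $p_1,\ldots,p_\ell$ are pairwise independent, there is $s\in\N$ such that, for every system $(X,\mu,T_1,\ldots,T_\ell)$ and $f_1,\ldots,f_\ell\in L^\infty(\mu)$,
\[
\E_{n\in[N]}\,T_1^{p_1(n)}f_1\cdots T_\ell^{p_\ell(n)}f_\ell\to0\quad\text{in }L^2(\mu)
\]
whenever $\E(f_i\mid\CZ_s(T_i))=0$ for some $i$.
\end{theorem}

The statement in~\cite{FK} assumes integer coefficients and zero constant terms. To get the form above, let $Q$ be a common denominator of the coefficients and apply it to the polynomials $p_i(Qn+r)-p_i(r)$ and the functions $T_i^{p_i(r)}f_i$, for each $r\in[Q]$.

Theorem~\ref{thm:FK} reduces Theorem~\ref{thm:main} to the following statement, which holds for every jointly intersective family.

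\begin{proposition}\label{prop:structured}
Let $(X,\mu,T_1,\ldots,T_\ell)$ be a system, $s\in\N$, and $A_i\in\CZ_s(T_i)$ for $i\in[\ell]$. If $A_0\subseteq A_1\cap\cdots\cap A_\ell$ has positive measure, then
\[
\liminf_{N\to\infty}\E_{n\in[N]}\,\mu\Big(A_0\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}A_i\Big)>0.
\]
\end{proposition}

\begin{proof}[Proof that Proposition~\ref{prop:structured} implies Theorem~\ref{thm:main}]
Take $s$ from Theorem~\ref{thm:FK} and let $f_i=\E(\1_A\mid\CZ_s(T_i))$. By that theorem, it suffices to bound from below the averages of $\int_A\prod_iT_i^{p_i(n)}f_i\,d\mu$. Each $f_i$ is positive almost everywhere on $A$, because $\mu(A\cap\{f_i=0\})=\int_{\{f_i=0\}}f_i\,d\mu=0$. So we can choose $\delta>0$ such that, with $A_i=\{f_i>\delta\}$, the set $A_0=A\cap A_1\cap\cdots\cap A_\ell$ has positive measure. Then
\[
\int_A\prod_{i=1}^\ell T_i^{p_i(n)}f_i\,d\mu\geq\delta^\ell\,\mu\Big(A_0\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}A_i\Big).\qedhere
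\]
\end{proof}

\subsection{The main ingredients}
We keep track of the useful values of $n$ with one notion.

\begin{definition}
A \emph{return set} is a set of the form
\begin{equation}\label{eq:return}
\{n\in\N\colon g_1^{p_1(n)}\cdots g_\ell^{p_\ell(n)}z\in O\},
\end{equation}
where $G/\Gamma$ is a nilmanifold, $g_1,\ldots,g_\ell\in G$, and $O$ is an open neighborhood of $z\in G/\Gamma$. A set $S\subseteq\N$ is \emph{large} if $P\setminus S$ has density zero for some return set $P$. A sequence $(E_n)_{n\in\N}$ of measurable sets is \emph{large on $A$} if $\{n\colon x\in E_n\}$ is large for almost every $x\in A$.
\end{definition}

Taking products of nilmanifolds shows that return sets, and hence large sets, are closed under finite intersections. Joint intersectivity enters only through the fact that large sets have positive lower density (Lemma~\ref{lem:density}).

The first ingredient says that largeness survives conditional expectation.

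\begin{proposition}[Averaging]\label{prop:average}
Let $(X,\CX,\mu)$ be a standard probability space and $\CY\subseteq\CX$ a sub-$\sigma$-algebra. If $(E_n)$ is large on a set of positive measure, then for some $c>0$ the sequence of sets $\{\E(\1_{E_n}\mid\CY)>c\}$ is large on a set $B\in\CY$ of positive measure.
\end{proposition}

The second says that a dense family of $\CZ_k$-measurable functions almost return to themselves along large sets of times that depend only on $\CZ_{k-1}$. Here $\CZ_{-1}$ is the trivial $\sigma$-algebra.

\begin{proposition}[Returns]\label{prop:returns}
Let $(X,\mu,T)$ be a system, $k\geq0$, and $i\in[\ell]$. The bounded $\CZ_k(T)$-measurable functions $g$ with the following property are dense in $L^1(\CZ_k(T))$: for every $\ve>0$ there are sets $R_n\in\CZ_{k-1}(T)$ such that $(R_n)$ is large on $X$ and
\[
|T^{p_i(n)}g-g|\leq\ve\quad\text{almost everywhere on }R_n.
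\]
\end{proposition}

These are proved in Sections~\ref{sec:average} and~\ref{sec:returns}. In Section~\ref{sec:lifting} we combine them to lift recurrence through one extension. In Section~\ref{sec:tower} we reach the whole system from the trivial factor in $(s+1)^\ell$ such steps.

\subsection{Comparison with earlier work}\label{ss:compare}
The idea of running the Furstenberg--Katznelson argument with measurably varying Nil-Bohr sets in place of a coloring theorem is due to Frantzikinakis and Sclosa. Propositions~\ref{prop:average} and~\ref{prop:returns} play the roles of \cite[Theorems~2.5 and~2.3]{FS}. The estimate in our lifting step follows \cite[Section~8]{FS}, and our tower is a variant of the one in their model case \cite[Proposition~9.1]{FS}. The simplification comes from three changes.

\begin{enumerate}[(i)]
\item The return property is proved in \cite[Sections~5 and~6]{FS} for every compact extension within a $\CZ_s$-system. This takes an algebraic classification of such extensions, a modification of lattices to handle inverse limits, and a structure theory for non-ergodic systems. We allow the approximating functions to lie outside the extension at hand (Definition~\ref{def:vertical}). Then only $\CZ_k\to\CZ_{k-1}$ matters, and there the property is visible on dual functions.

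\item Positivity in the nil-plus-null decomposition is obtained in \cite[Section~4]{FS} by determining generic polynomial orbit closures with real algebraic geometry. We determine no orbit closure. We project all the nilsequences onto one inverse limit of nilsystems and observe that this preserves continuity and strict positivity.

\item We carry a separate set $A_i\in\CZ_s(T_i)$ for each transformation, and show that the lifting step preserves this form. Thus $s$ never changes. The weighted characteristic factor theorem of \cite[Section~7]{FS}, the auxiliary weighted form of Theorem~\ref{thm:main}, and the nested induction of \cite[Section~9]{FS} are then unnecessary.
\end{enumerate}

\section{Preliminaries}

\subsection{Nilmanifolds and nilsequences}
A \emph{nilmanifold} is a quotient $G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup. Together with a translation $z\mapsto\tau z$, $\tau\in G$, it is a \emph{nilsystem}. By a \emph{nilsequence} we mean a sequence $(F(\tau^nz))_{n\in\Z}$ with $F$ continuous. Nilsequences form an algebra. We use the following known facts.

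\begin{enumerate}[(N1)]
\item Every orbit closure in a nilsystem is minimal and uniquely ergodic \cite[Chapter~11]{HKbook}. By passing to inverse limits, the same holds in a countable product of nilsystems. In particular, nilsequences have Ces\`aro means, and the mean of a non-negative nilsequence is positive unless the sequence vanishes identically.

\item If $F$ is continuous, then $F(g_1^{p_1(n)}\cdots g_\ell^{p_\ell(n)}z)$ is a nilsequence; see \cite{L05} and \cite[Section~2]{L15}.

\item Let $G=G_1\supseteq\cdots\supseteq G_{r+1}=\{1\}$ be the lower central series, and let $N_j=G/(G_{j+1}\Gamma)$. For $j\in[r]$, the compact abelian group $K_j=G_j/(G_{j+1}(G_j\cap\Gamma))$ acts continuously on the $j$-step nilmanifold $N_j$. This action commutes with all translations, and its orbits are the fibers of $N_j\to N_{j-1}$ \cite[Chapter~10]{HKbook}.

\item A nilmanifold with finitely many translations embeds equivariantly in a nilmanifold whose group is connected and simply connected \cite[Section~1.11]{L05}. There are only countably many of the latter up to isomorphism, since by Malcev's theorem each is determined by the finitely generated nilpotent group $\Gamma$.

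\item Since $p_1,\ldots,p_\ell$ are jointly intersective, $z$ belongs to the closure of the set $\{g_1^{p_1(n)}\cdots g_\ell^{p_\ell(n)}z\colon n\in\Z\}$ for all $z\in G/\Gamma$ and $g_1,\ldots,g_\ell\in G$ \cite[Proposition~2.4]{BLL}.
\end{enumerate}

\subsection{Large sets}
On each nilmanifold $G/\Gamma$ of the countable list in (N4), fix a metric and continuous functions $F_j\colon G/\Gamma\to[0,1]$, $j\in\N$, such that $F_j=1$ on the $1/j$-ball around the point $\Gamma$ and $F_j=0$ outside the $2/j$-ball. The tuples $\theta=(G/\Gamma,j,g_1,\ldots,g_\ell)$ form a standard Borel space $\Theta$. Put
\[
a_\theta(n)=F_j(g_1^{p_1(n)}\cdots g_\ell^{p_\ell(n)}\Gamma).
\]
This is a nilsequence in $n$ and a Borel function of $\theta$. Each $a_\theta$ equals $1$ on a return set. Conversely, each return set contains $\{n\in\N\colon a_\theta(n)>0\}$ for some $\theta$: apply (N4) to \eqref{eq:return}, and conjugate the $g_i$ to move $z$ to $\Gamma$. Therefore
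\begin{equation}\label{eq:large}
S\text{ is large}\iff a_\theta\cdot\1_{\N\setminus S}\text{ is null for some }\theta\in\Theta.
\end{equation}

\begin{lemma}\label{lem:density}
Every large set has positive lower density.
\end{lemma}
\begin{proof}
By (N5) no $a_\theta$ vanishes identically, so by (N1) each has positive mean. Now use \eqref{eq:large}.
\end{proof}

\begin{lemma}\label{lem:select}
Let $E_n$, $n\in\N$, be measurable subsets of a complete probability space, and let $S_x=\{n\colon x\in E_n\}$. Then $\{x\colon S_x\text{ is large}\}$ is measurable, and on this set there is a measurable map $x\mapsto\theta(x)\in\Theta$ such that $a_{\theta(x)}\cdot\1_{\N\setminus S_x}$ is null.
\end{lemma}
\begin{proof}
The pairs $(S,\theta)$ for which $a_\theta\cdot\1_{\N\setminus S}$ is null form a Borel subset of $\{0,1\}^\N\times\Theta$. By \eqref{eq:large}, its projection to the first coordinate is the family of large sets. By the Jankov--von Neumann theorem \cite[Theorems~18.1 and~21.10]{Ke}, the projection of a Borel set is universally measurable and carries a universally measurable section. Compose this section with $x\mapsto S_x$.
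\end{proof}

\subsection{Host--Kra factors and dual functions}\label{ss:HK}
Let $(X,\mu,T)$ be a system, not necessarily ergodic. For $k\in\N$, the \emph{dual function} of $f\in L^\infty(\mu)$ is the $L^2$-limit
\[
D_kf=\lim_{H\to\infty}\frac1{H^k}\sum_{h\in[H]^k}\ \prod_{\eta\in\{0,1\}^k\setminus\{0\}}T^{\eta\cdot h}f.
\]
The Host--Kra factors $\CZ_0\subseteq\CZ_1\subseteq\cdots$ of \cite{HK}, the first of which consists of the invariant sets, have the following properties for $k\geq0$.

\begin{enumerate}[(H1)]
\item The functions $D_{k+1}f$ span a dense subspace of $L^1(\CZ_k)$. Moreover, $\E(f\mid\CZ_k)=0$ if and only if $\int f\cdot D_{k+1}f\,d\mu=0$ \cite[Section~2.2 and Section~3.1]{CFH}.

\item For a bounded Borel function $f$, a Borel version of $D_{k+1}f$ is also the dual function of $f$ with respect to almost every ergodic component of $\mu$ \cite[Proposition~3.2]{CFH}.

\item Suppose that $\mu$ is ergodic and $k\geq1$. Every factor map onto a $k$-step nilsystem is $\CZ_k$-measurable. For every $f\in L^\infty(\mu)$ and $\ve>0$ there are such a map $\pi$ and a continuous function $F$ with $\|D_{k+1}f-F\circ\pi\|_\infty\leq\ve$.
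\end{enumerate}

Property (H3) combines the structure theorem of~\cite{HK}, by which $\CZ_k$ is an inverse limit of $k$-step nilsystems, with the continuity of dual functions on this inverse limit~\cite{HKM}; see \cite[Theorem~2.1, Proposition~3.2, and Theorem~3.4]{CFH}.

Now let $\CW$ be a factor of a system $(X,\CX,\mu,T_1,\ldots,T_\ell)$. We write $\CZ^i_k(\CW)$ for the Host--Kra factor of order $k$ of $(X,\CW,\mu,T_i)$, so that $\CZ^i_k(\CX)=\CZ_k(T_i)$. By (H1) it increases with $\CW$. It is invariant under every $T_j$, because $T_j$ commutes with taking dual functions for $T_i$. The next lemma is the good intersection property of \cite[Section~5.2]{FS}.

\begin{lemma}\label{lem:commute}
The conditional expectations on $\CW$ and on $\CZ^i_k(\CX)$ commute, and their product is the conditional expectation on $\CZ^i_k(\CW)$.
\end{lemma}
\begin{proof}
For bounded $f$, the function $h=\E(f\mid\CW)-\E(f\mid\CZ^i_k(\CW))$ is orthogonal to $\CZ^i_k(\CW)$. Its dual function is the same whether computed in $\CW$ or in $\CX$, so by (H1) it is also orthogonal to $\CZ^i_k(\CX)$. This identifies the product in one order. The other order follows by taking adjoints.
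\end{proof}

\section{Nil-plus-null decomposition and large sets}\label{sec:average}

Leibman~\cite{L15} proved that an integral of nilsequences is a uniform limit of nilsequences plus a null sequence. We reprove this in a way that keeps track of positivity, and obtain Proposition~\ref{prop:average}. For bounded sequences we write $\langle u,v\rangle=\lim_N\E_{n\in[N]}u(n)v(n)$ when the limit exists, and $\|u\|^2=\langle u,u\rangle$.

\subsection{Projecting a nilsequence}
The next lemma expresses the fact that factor maps between inverse limits of nilsystems have continuous disintegrations with full support. Its method goes back to Furstenberg's construction of invariant measures on distal systems~\cite{Fu}; see also \cite[Section~3]{Ra}.

\begin{lemma}\label{lem:project}
Let $(L,R)$ be the orbit closure of a point $o$ in a countable product of nilsystems, and let $m$ be its invariant measure. For every nilsequence $a\colon\Z\to[0,1]$ there is a continuous function $\Psi\colon L\to[0,1]$ such that
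\begin{enumerate}[(i)]
\item $\langle a,(H(R^no))_n\rangle=\int\Psi H\,dm$ for every $H\in C(L)$;
\item $\Psi>0$ on the closure of $\{R^no\colon a(n)=1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a(n)=F(\tau^nz)$ with $F\colon G/\Gamma\to[0,1]$ continuous, and use the notation of (N3). Let $M_r$ be the orbit closure of $(o,z)$ in $L\times N_r$, and let $M_j$ be its image in $L\times N_j$. Thus $M_0=L$. By (N1), each $M_j$ is minimal and has a unique invariant measure $m_j$.

Let $K_j$ act on the second coordinate of $L\times N_j$, and consider the compact group
\[
K_j'=\{u\in K_j\colon uM_j=M_j\}.
\]
Two points in a fiber of $\pi_j\colon M_j\to M_{j-1}$ have the form $w$ and $uw$ with $u\in K_j$. The minimal sets $M_j$ and $uM_j$ then meet, so they are equal. Hence the fibers of $\pi_j$ are exactly the $K_j'$-orbits. By uniqueness, $m_j$ is $K_j'$-invariant and projects to $m_{j-1}$.

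Starting with $\Psi_r(y,z')=F(z')$ on $M_r$, define continuous functions $\Psi_{j-1}\colon M_{j-1}\to[0,1]$ by averaging with respect to Haar measure:
\[
\Psi_{j-1}(\pi_jw)=\int_{K_j'}\Psi_j(uw)\,du.
\]
Let $\Psi=\Psi_0$. For $H\in C(L)$, the integral $\int\Psi_jH\,dm_j$ does not depend on $j$. For $j=r$ it equals the left side of (i), by unique ergodicity. Furthermore, $\Psi_j(w)>0$ implies $\Psi_{j-1}(\pi_jw)>0$, because the integrand is continuous, non-negative, and positive at the identity. So $\Psi$ is positive on the image in $L$ of the compact set $\{\Psi_r=1\}$, which gives (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:average}}
We may assume that the sets $E_n$ are Borel and that $\{n\colon x\in E_n\}$ is large for every $x$ in a Borel set $A$ of positive measure. In the first three parts we show that
\begin{equation}\label{eq:absolute}
\{n\colon\rho(E_n)>c\}\text{ is large for some }c=c(\rho)>0
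\end{equation}
whenever $\rho$ is a probability measure on $X$ with $\rho(A)>0$. After conditioning on $A$, we may assume that $\rho(A)=1$.

\smallskip
\textit{1. An integral of nilsequences.}
Let $a_x=a_{\theta(x)}$, $x\in A$, be given by Lemma~\ref{lem:select}, and put $\phi(n)=\int_Aa_x(n)\,d\rho(x)$. Then
\begin{equation}\label{eq:minorant}
\rho(E_n)\geq\phi(n)-\int_{A\setminus E_n}a_x(n)\,d\rho(x),
\end{equation}
and the last term is null by bounded convergence.

Bounded convergence also shows that $\langle\phi,b\rangle=\int\langle a_x,b\rangle\,d\rho(x)$ exists, first when $b$ is a uniform limit of nilsequences, and then when $b=\phi$. Sample $x_1,\ldots,x_J$ independently from $\rho$, and let $b_J=\frac1J\sum_{j=1}^Ja_{x_j}$. For each $n$, the random variable $b_J(n)$ has mean $\phi(n)$ and variance at most $1/J$. Averaging in $n$, we see that for each $J$ some sample gives a nilsequence $b_J$ with
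\[
\|\phi-b_J\|^2\leq1/J.
\]

\smallskip
\textit{2. The decomposition.}
Form the product of the nilsystems defining $b_1,b_2,\ldots$, and let $(L,R)$ be the orbit closure of the point $o$ made of their base points. Each $b_J$ then has the form $H(R^no)$ with $H\in C(L)$. Let $\Psi_x$ be the function that Lemma~\ref{lem:project} attaches to $a_x$.

By part (i) of that lemma, $x\mapsto\int\Psi_xH\,dm$ is measurable for every $H\in C(L)$. Since $m$ has full support, we can let $H$ run through probability densities whose supports shrink to a given $y\in L$. It follows that $x\mapsto\Psi_x(y)$ is measurable. Define
\[
\Psi(y)=\int_A\Psi_x(y)\,d\rho(x),\qquad\psi(n)=\Psi(R^no).
\]
The function $\Psi$ is continuous by bounded convergence, so $\psi$ is a uniform limit of nilsequences. Integrating (i) in $x$ shows that $\phi-\psi$ is orthogonal to every sequence $H(R^no)$ with $H\in C(L)$, and in particular to $b_J-\psi$. Hence $\|\phi-\psi\|\leq\|\phi-b_J\|\to0$, and $\phi-\psi$ is null.

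\smallskip
\textit{3. Positivity.}
For a return set $P$, let $L_P$ be the closure of $\{R^no\colon n\in P\}$, and let $\Xi=\bigcap_PL_P$. Each $a_x$ equals $1$ on a return set, so each $\Psi_x$ is positive on $\Xi$ by Lemma~\ref{lem:project}(ii). Thus $\Psi$ is positive on the compact set $\Xi$, say $\Psi>2c$ there, with $c>0$.

The sets $L_P$ are compact and satisfy $L_{P\cap P'}\subseteq L_P\cap L_{P'}$. So one of them is contained in the open set $\{\Psi>2c\}$, which means that $\psi>2c$ on a return set. By \eqref{eq:minorant} and part~2, we have $\rho(E_n)>c$ on this return set outside a set of density zero. This proves \eqref{eq:absolute}.

\smallskip
\textit{4. Conditioning on $\CY$.}
Let $(\mu_x)_{x\in X}$ be the conditional measures of $\mu$ over $\CY$, and let $B_j$ be the set of $x$ for which $\{n\colon\mu_x(E_n)>1/j\}$ is large. By Lemma~\ref{lem:select}, $B_j$ belongs to $\CY$ modulo null sets. By \eqref{eq:absolute}, the sets $B_j$, $j\in\N$, cover $\{x\colon\mu_x(A)>0\}$. Hence some $B_j$ has positive measure, and we take $B=B_j$ and $c=1/j$.\qed

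\section{Returns of dual functions}\label{sec:returns}

\begin{proof}[Proof of Proposition~\ref{prop:returns}]
For $k=0$, take $R_n=X$. Let $k\geq1$. The required property passes to finite linear combinations, so by (H1) it suffices to prove it for a Borel version $g$ of a dual function $D_{k+1}f$. Let $(\mu_x)$ be the conditional measures of $\mu$ over $\CZ_{k-1}$, and define
\[
R_n=\big\{x\colon\ |T^{p_i(n)}g-g|\leq\ve\ \text{ holds $\mu_x$-almost everywhere}\big\}.
\]
Then $R_n\in\CZ_{k-1}$, and the asserted inequality holds almost everywhere on $R_n$. It remains to show that $\{n\colon x\in R_n\}$ is large for almost every $x$.

\smallskip
\textit{1. Reduction to the ergodic case.}
Fix a countable family $\CF$ of Borel functions $X\to[-1,1]$ that is $L^2$-dense among all such functions for every probability measure on $X$. Let $\CC$ be the $\sigma$-algebra generated by Borel versions of $D_kh$, $h\in\CF$. By telescoping, $D_k$ is $L^2$-continuous on functions bounded by $1$. So (H1) and (H2) show that $\CC$ represents $\CZ_{k-1}$ both for $\mu$ and for almost every ergodic component of $\mu$.

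Since $\CZ_{k-1}$ contains the invariant sets, the same family $(\mu_x)$ disintegrates almost every component over $\CC$. By (H2), $g$ is a dual function for almost every component. Finally, the set of $x$ in question is measurable by Lemma~\ref{lem:select}. We may therefore assume that $\mu$ is ergodic.

\smallskip
\textit{2. The ergodic case.}
By (H3) there are a factor map $\pi$ onto a $k$-step nilsystem $(G/\Gamma,\tau)$ and a continuous function $F$ with $|g-F\circ\pi|\leq\ve/3$ almost everywhere. Hence, for almost every $x$, this bound holds along the whole $T$-orbit of $\mu_x$-almost every point. The composition of $\pi$ with $G/\Gamma\to G/(G_k\Gamma)$ is $\CZ_{k-1}$-measurable: it is constant if $k=1$, and (H3) applies otherwise. By (N3), for almost every $x$ the measure $\pi_*\mu_x$ is therefore carried by a single orbit $K_kz$.

Fix such $x$ and $z$. The set
\[
O=\Big\{z'\in G/\Gamma\colon\max_{u\in K_k}|F(uz')-F(uz)|<\ve/3\Big\}
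\]
is an open neighborhood of $z$. Suppose that $\tau^{p_i(n)}z\in O$. As $K_k$ commutes with $\tau$, we have $|F(\tau^{p_i(n)}w)-F(w)|<\ve/3$ for all $w\in K_kz$, and so $x\in R_n$. Thus $\{n\colon x\in R_n\}$ contains a return set.
\end{proof}

\section{Proof of the lifting property}\label{sec:lifting}

From now on, the system $(X,\CX,\mu,T_1,\ldots,T_\ell)$ and the integer $s\in\N$ are fixed. We first name the property to be lifted and the extensions through which we lift it.

\begin{definition}\label{def:recurrent}
A factor $\CW$ is \emph{recurrent} if the following holds. Let $A_i\in\CZ^i_s(\CW)$ for $i\in[\ell]$, and let $(E_n)$ be a sequence of $\CW$-measurable subsets of $A_1\cap\cdots\cap A_\ell$ that is large on a set of positive measure. Then, for some $\delta>0$, the set
\[
\Big\{n\colon\mu\Big(E_n\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}A_i\Big)>\delta\Big\}
\]
is large.
\end{definition}

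\begin{definition}\label{def:vertical}
An inclusion of factors $\CY\subseteq\CW$ is \emph{$i$-vertical} if there are a factor $\CU$ and an integer $0\leq k\leq s$ such that
\[
\CZ^i_{k-1}(\CU)\subseteq\CY\qquad\text{and}\qquad\CZ^i_s(\CW)\subseteq\CY\vee\CZ^i_k(\CU).
\]
\end{definition}

We do not require $\CU\subseteq\CW$. As a result, if $\CY\subseteq\CW$ is $i$-vertical and $\CY\subseteq\CY'\subseteq\CW'\subseteq\CW$, then $\CY'\subseteq\CW'$ is $i$-vertical with the same $\CU$ and $k$.

\begin{lemma}\label{lem:local}
Let $\CY\subseteq\CW$ be $i$-vertical, $A_i\in\CZ^i_s(\CW)$, $\mu(B)>0$, and $\ve>0$. Then there are $B_i\in\CZ^i_s(\CY)$ with $\mu(B\cap B_i)>0$ and sets $R_{i,n}\in\CY$ such that $(R_{i,n})_n$ is large on $X$ and
\begin{equation}\label{eq:local}
\E\big(|T_i^{p_i(n)}\1_{A_i}-\1_{A_i}|\ \big|\ \CY\big)\leq3\ve\quad\text{on }R_{i,n}\cap B_i\cap T_i^{-p_i(n)}B_i.
\end{equation}
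\end{lemma}
\begin{proof}
Take $\CU$ and $k$ as in Definition~\ref{def:vertical}. The function $\1_{A_i}$ is an $L^1$-limit of finite sums of products $hg$ with $h\in L^\infty(\CY)$ and $g\in L^\infty(\CZ^i_k(\CU))$. Conditioning on $\CZ^i_s(\CX)$ leaves $\1_{A_i}$ and each $g$ unchanged. By Lemma~\ref{lem:commute}, it replaces each $h$ by a $\CZ^i_s(\CY)$-measurable function. Approximating these by simple functions, we find
\[
u=\sum_{C\in\CP}\1_C\,g_C\qquad\text{with}\qquad\|\1_{A_i}-u\|_1<\ve\mu(B),
\]
where $\CP$ is a finite partition of $X$ into sets of $\CZ^i_s(\CY)$, and each $g_C$ belongs to the dense family that Proposition~\ref{prop:returns} provides for the system $(X,\CU,\mu,T_i)$.

The function $|\1_{A_i}-u|$ is $\CZ^i_s(\CX)$-measurable. By Lemma~\ref{lem:commute} again, $e=\E(|\1_{A_i}-u|\mid\CY)$ is $\CZ^i_s(\CY)$-measurable. Markov's inequality gives $\mu(\{e>\ve\})<\mu(B)$. So for some $C\in\CP$ the set $B_i=C\cap\{e\leq\ve\}$ meets $B$ in positive measure. For $g=g_C$ we have
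\[
\E(|\1_{A_i}-g|\mid\CY)\leq\ve\quad\text{on }B_i.
\]
Since $\CY$ is $T_i$-invariant, it follows that
\[
\E\big(|T_i^{p_i(n)}\1_{A_i}-T_i^{p_i(n)}g|\ \big|\ \CY\big)\leq\ve\quad\text{on }T_i^{-p_i(n)}B_i.
\]
Let $R_{i,n}\in\CZ^i_{k-1}(\CU)\subseteq\CY$ be the sets that Proposition~\ref{prop:returns} attaches to $g$ and $\ve$. Then \eqref{eq:local} follows from the triangle inequality.
\end{proof}

\begin{proposition}[Lifting]\label{prop:lifting}
If $\CY$ is recurrent and $\CY\subseteq\CW$ is $i$-vertical for every $i\in[\ell]$, then $\CW$ is recurrent.
\end{proposition}
\begin{proof}
Let $A_i$ and $E_n$ be as in Definition~\ref{def:recurrent}. Take $c>0$ and $B\in\CY$ from Proposition~\ref{prop:average}, and put $\ve=c/(6\ell)$. Apply Lemma~\ref{lem:local} for $i=1,\ldots,\ell$ in turn, with $B\cap B_1\cap\cdots\cap B_{i-1}$ in place of $B$. Then $B'=B\cap B_1\cap\cdots\cap B_\ell$ has positive measure, and the sets
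\[
E_n'=B'\cap\{\E(\1_{E_n}\mid\CY)>c\}\cap R_{1,n}\cap\cdots\cap R_{\ell,n}
\]
belong to $\CY$ and form a sequence that is large on $B'$.

Recall that $E_n\subseteq A_i$ for every $i$. On the $\CY$-measurable set $E_n'\cap\bigcap_iT_i^{-p_i(n)}B_i$, the estimate \eqref{eq:local} therefore gives
\begin{align*}
\E\Big(\1_{E_n}\prod_{i=1}^\ell T_i^{p_i(n)}\1_{A_i}\ \Big|\ \CY\Big)
&\geq\E(\1_{E_n}\mid\CY)-\sum_{i=1}^\ell\E\big(|T_i^{p_i(n)}\1_{A_i}-\1_{A_i}|\ \big|\ \CY\big)\\
&\geq c-3\ell\ve=c/2.
\end{align*}
Integrating, we obtain for every $n$ that
\[
\mu\Big(E_n\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}A_i\Big)\geq\frac c2\,\mu\Big(E_n'\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}B_i\Big).
\]
Since $\CY$ is recurrent and $E_n'\subseteq B_i\in\CZ^i_s(\CY)$, the right side exceeds a positive constant on a large set of $n$.
\end{proof}

\section{Proof of the recurrence property}\label{sec:tower}

It remains to join the trivial factor to $\CX$ by vertical extensions.

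\begin{lemma}\label{lem:tower}
There is a chain of $(s+1)^\ell$ inclusions of factors, leading from the trivial factor to $\CX$, each of which is $i$-vertical for every $i\in[\ell]$.
\end{lemma}
\begin{proof}
Given $i$, any inclusion of factors $\CY\subseteq\CW$ splits into the $s+1$ inclusions
\[
\CY\ \subseteq\ \CY\vee\CZ^i_0(\CW)\ \subseteq\ \cdots\ \subseteq\ \CY\vee\CZ^i_{s-1}(\CW)\ \subseteq\ \CW.
\]
These are $i$-vertical, with $\CU=\CW$ and $k=0,\ldots,s$ respectively. Start with the inclusion of the trivial factor in $\CX$, and for $i=1,\ldots,\ell$ split every inclusion of the current chain in this way. By the observation after Definition~\ref{def:vertical}, verticality in the earlier directions is retained.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structured}]
The trivial factor is recurrent. Indeed, for this factor every set in Definition~\ref{def:recurrent} has measure $0$ or $1$, so $\{n\colon\mu(E_n)=1\}$ is large. For such $n$, the intersection in that definition has measure~$1$.

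By Lemma~\ref{lem:tower} and Proposition~\ref{prop:lifting}, the factor $\CX$ is recurrent. Taking $E_n=A_0$ for all $n$, we find $\delta>0$ such that
\[
\mu\Big(A_0\cap\bigcap_{i=1}^\ell T_i^{-p_i(n)}A_i\Big)>\delta
\]
for a large set of $n$. This set has positive lower density by Lemma~\ref{lem:density}. This proves Proposition~\ref{prop:structured}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
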